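\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The interface layer of a two-component condensate]
{A short proof of the interface layer estimates for a two-component
Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aftalion and Sourdis determined the shape of the domain wall between two
strongly segregated Bose-Einstein condensates, by gluing inner and outer
solutions and performing a Lyapunov-Schmidt reduction. We give a short and
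elementary proof of their theorem. Writing the dominant component as a
hyperbolic tangent turns the problem, on a whole half-line, into a small and
localized perturbation of the blow-up system, so that no matching is needed.
The Hamiltonian expresses the Cauchy data at the interface through a single
number, which we locate by a Sturm type comparison. The argument also removes
the logarithmic factor from the outer estimates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Across a flat interface between two segregated condensates, the wave functions
are positive solutions of
\begin{equation}\label{eqSys}
\left\{\begin{array}{l}
-v_1''+v_1^3-v_1+\Lambda v_2^2v_1=0,\\[3pt]
-v_2''+v_2^3-v_2+\Lambda v_1^2v_2=0,
\end{array}\right.
\end{equation}
\begin{equation}\label{eqBdry}
(v_1,v_2)\to(0,1)\ \text{ as } z\to-\infty,\qquad
(v_1,v_2)\to(1,0)\ \text{ as } z\to+\infty,
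\end{equation}
where $\Lambda>1$ measures the repulsion. We are concerned with large
$\Lambda$, and we set
\[
\ep=\Lambda^{-\frac14},\qquad \psi_0=\frac1{\sqrt2}.
\]

Two profiles describe this limit. Away from the origin, the dominant component
is close to
\[
U_1(z)=\tanh(\psi_0z)\quad(z\ge0)\qquad\text{or}\qquad
U_2(z)=U_1(-z)\quad(z\le0).
\]
These are the solutions of $U''+U-U^3=0$ on the two half-lines that vanish at
$0$ and tend to $1$ at infinity. At distances of order $\ep$ from the origin,
both components are of order $\ep$, and the relevant profile is the following.

\begin{pro}[\cite{BLWZ,BTWW}]\label{proV}
The system
\begin{equation}\label{eqBU}
V_1''=V_2^2V_1,\qquad V_2''=V_1^2V_2,\qquad x\in\R,
\end{equation}
has exactly one positive solution with $V_1(-x)\equiv V_2(x)$ such that
$V_1/x\to\psi_0$ and $V_2\to0$ as $x\to+\infty$. There are constants
$\kappa\ge0$ and $c>0$ for which
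\begin{equation}\label{eqVas}
V_1(x)=\psi_0x+\kappa+\cO(e^{-cx^2}),\qquad V_2(x)=\cO(e^{-cx^2})
\qquad\text{as } x\to+\infty.
\end{equation}
\end{pro}

We use this proposition only to define $V_1,V_2$ and $\kappa$. Its uniqueness
assertion plays no role in our proof (see also Remark \ref{remV}).

\subsection{Main results}
Our purpose is to give a simple proof of the main theorem of Aftalion and
Sourdis.

\begin{thm}[{\cite[Thm. 1.1]{AS}}]\label{thmMain}
We have $\kappa>0$ and, for all large $\Lambda$, problem
\eqref{eqSys}-\eqref{eqBdry} admits a solution with
\begin{equation}\label{eqMonot}
v_1'>0,\qquad v_2'<0\qquad\text{on }\R,
\end{equation}
for which the following estimates hold uniformly as $\Lambda\to\infty$, for
$i=1,2$.

In the region $(-1)^{i+1}z\ge(\ln\Lambda)\Lambda^{-\frac14}$,
\begin{align}
v_i(z)&=U_i\big(z-(-1)^i\psi_0^{-1}\kappa\Lambda^{-\frac14}\big)
+\cO\big((\ln\Lambda)\Lambda^{-\frac34}\big)e^{-c|z|},\label{eqOut}\\
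v_i'(z)&=U_i'\big(z-(-1)^i\psi_0^{-1}\kappa\Lambda^{-\frac14}\big)
+\cO\big((\ln\Lambda)\Lambda^{-\frac34}\big)
\big(|z|+\Lambda^{-\frac14}\big)e^{-c|z|}.\label{eqOutD}
\end{align}

In the region $|z|\le(\ln\Lambda)\Lambda^{-\frac14}$,
\begin{align}
v_i(z)&=\Lambda^{-\frac14}V_i\big(\Lambda^{\frac14}z\big)
+\cO\big(\Lambda^{-\frac34}+|z|^3\big),\label{eqIn}\\
v_i'(z)&=V_i'\big(\Lambda^{\frac14}z\big)
+\cO\big(\Lambda^{-\frac12}+|z|^2\big).\label{eqInD}
\end{align}

Finally, for every $m>0$,
\begin{align}
v_i(z)&\le C\Lambda^{-\frac14}e^{-c\Lambda^{1/2}z^2}+\cO(\Lambda^{-m}),
&&(-1)^iz\in\big[\Lambda^{-\frac14},(\ln\Lambda)\Lambda^{-\frac14}\big],
\label{eqDec1}\\
v_i(z)&\le\Lambda^{-m}e^{-c(\ln\Lambda)^{1/2}\Lambda^{1/4}|z|},
&&(-1)^iz\ge(\ln\Lambda)\Lambda^{-\frac14}.\label{eqDec2}
\end{align}
\end{thm}

We will deduce it from a stronger statement, which makes no distinction
between an inner and an outer region.

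\begin{thm}\label{thmGlobal}
For all large $\Lambda$, problem \eqref{eqSys}-\eqref{eqBdry} admits a
solution that satisfies \eqref{eqMonot} and $v_1(-z)\equiv v_2(z)$, and has
the form
\begin{equation}\label{eqForm}
v_1(\ep x)=\tanh\big(\ep V_1(x)+\ep\varphi_1(x)\big),\qquad
v_2(\ep x)=\ep V_2(x)+\ep\varphi_2(x),\qquad x\ge0.
\end{equation}
For all $x\geq 0$ we have
\begin{equation}\label{eqPhi}
|\varphi_1|\le C\ep^2,\qquad |\varphi_1'|\le C\ep^2e^{-x},\qquad
|\varphi_2|+|\varphi_2'|\le C\ep^2e^{-cx},
\end{equation}
\begin{equation}\label{eqGauss}
v_2(\ep x)\le C\ep\exp\big(-\tfrac17\,x\min\{x,\ep^{-1}\}\big).
\end{equation}
\end{thm}

In particular, we will see that the factor $\ln\Lambda$ in the errors of
\eqref{eqOut}-\eqref{eqOutD}, and the term $\cO(\Lambda^{-m})$ in
\eqref{eqDec1}, can be dropped.

\subsection{Main steps of the proofs}
We first obtain a symmetric monotone solution from Schauder's theorem, and
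then estimate it directly on the half-line $z\ge0$. There are two ideas.

The first is to write $v_1(\ep x)=\tanh(\ep w(x))$ and
$v_2(\ep x)=\ep v(x)$. In the unknown $w$, the translates of $U_1$ become
straight lines of slope $\psi_0$, and this is also the behaviour of $V_1$ at
infinity. As a result, $(w,v)$ solves \eqref{eqBU} on all of $[0,\infty)$ with
an error $\cO(\ep^2e^{-x})$.

The second is to measure the distance from $(w,v)$ to $(V_1,V_2)$ by the four
quantities
\[
w-V_1,\qquad w'-V_1',\qquad \frac{v}{V_2}-1,\qquad V_2v'-V_2'v.
\]
Up to the above error, they solve a first order linear system with
nonnegative coefficients. Owing to the symmetry and the Hamiltonian, their
initial values are all positive multiples of $v(0)-V_2(0)$, up to
$\cO(\ep^2)$. If this difference were much larger than $\ep^2$ in absolute
value, all four would stay away from zero forever. But the last one tends to
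zero. This bounds the Cauchy data, and \eqref{eqPhi} then follows from
Gronwall's inequality and the scalar maximum principle.

\subsection{Physical motivation and known results}
The energy of the solution of \eqref{eqSys}-\eqref{eqBdry} is the tension of
the interface between the two condensates. Its behaviour for large $\Lambda$
was studied formally in \cite{AC,Ba,VS}. Monotone symmetric solutions were
obtained for every $\Lambda>1$ by minimization in \cite{ABCP}. Positive
solutions are unique up to translation \cite{AS,FSS}; we do not use this fact,
but it shows that our solution is a translate of the one in \cite{AS}.

The only earlier proof of Theorem \ref{thmMain} that we know is the one in
\cite{AS}, developed first in the symmetric class and then without symmetry
(see \cite{S15}). It starts from the nondegeneracy of $(V_1,V_2)$, proved in
\cite{BLWZ}, and builds a solvability theory for the linearization of
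\eqref{eqBU}. Corrected inner and outer approximations are then matched,
perturbed to exact solutions and glued, and the result is perturbed once more.
None of these steps is needed below. On the other hand, we rely on the symmetry
of \eqref{eqSys}, and we do not address the spectral gap
\cite[Thm. 1.2]{AS}, a separate result which that linear analysis also yields.

Several of our tools have precedents. The conservation of the Hamiltonian is
already central in \cite{AS}. Existence through problems on bounded intervals
is the approach of \cite{BLWZ,AFN}. Composing a solution with the inverse of
the one-dimensional profile is a familiar device for the Allen-Cahn equation
(see for instance \cite{Il}), and the inequality $F>0$ in Lemma
\ref{lemApriori} is a bound of Modica's type \cite{Mo} for one component. The
sign argument in Lemma \ref{lemKey} is the usual positivity property of
cooperative systems \cite{Sm}. Wronskian comparisons of the same kind serve to
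prove uniqueness for the Schr\"odinger-Newton system \cite{CSV}.

\subsection{Outline of the paper}
Section \ref{secExist} provides the solution and some rough bounds. In Section
\ref{secCompare} we compare it with $(V_1,V_2)$ and prove Theorem
\ref{thmGlobal}. Theorem \ref{thmMain} is deduced in Section \ref{secMain}.

\subsection{Notation}
The letters $c,C$ stand for positive constants that may change from line to
line. Like the constants implied by $\cO$, they depend neither on $\Lambda$
nor on $x,z$. Except in Proposition \ref{proExist}, $\Lambda$ is assumed to be
sufficiently large.

\section{Existence and first properties of the heteroclinic orbit}
\label{secExist}

The Hamiltonian structure of \eqref{eqSys} means that, along any solution, the
quantity
\begin{equation}\label{eqHam}
H=(v_1')^2+(v_2')^2-P(v_1,v_2),\qquad
P(s,t)=\tfrac12(1-s^2-t^2)^2+(\Lambda-1)s^2t^2,
\end{equation}
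is constant. For $\Lambda>1$ we have $P\ge0$, and the only zeros of $P$ in
$[0,1]^2$ are $(1,0)$ and $(0,1)$.

\subsection{A symmetric monotone solution}

\begin{pro}\label{proExist}
For every $\Lambda>1$, problem \eqref{eqSys}-\eqref{eqBdry} has a solution
such that \eqref{eqMonot} holds, $v_1(-z)\equiv v_2(z)$, $0<v_i<1$,
$v_i'(\pm\infty)=0$ and $H=0$.
\end{pro}

\begin{proof}
Let $K=\Lambda+2$. On $[0,1]^2$, the function
$G(s,t)=(K+1-s^2-\Lambda t^2)s$ is nondecreasing in $s$ and nonincreasing in
$t$, so it takes values in $[0,K]$. Given $L\ge1$, let $\mathcal K$ be the
closed convex set of continuous nondecreasing functions $h:[-L,L]\to[0,1]$.
For $h\in\mathcal K$, let $y=Th$ solve
\[
-y''+Ky=\gamma(z):=G\big(h(z),h(-z)\big),\qquad y(-L)=0,\quad y(L)=1.
\]
The maximum principle gives $0\le y\le1$, and so $y'(\pm L)\ge0$. Suppose that
$y'<0$ somewhere. On a component of $\{y'<0\}$ the function $y''=Ky-\gamma$ is
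decreasing, because $\gamma$ is nondecreasing. Thus $y'$ is concave on that
interval and vanishes at its ends, which contradicts $y'<0$. Hence $T$ maps
$\mathcal K$ into itself. It is continuous in the uniform norm and its image
is bounded in $C^2$, so by Schauder's theorem it has a fixed point $h$. The
pair $(h(z),h(-z))$ solves \eqref{eqSys} on $[-L,L]$, and evaluating
\eqref{eqHam} at $z=L$ shows that $H\ge0$.

These solutions are bounded in $C^2$ independently of $L$. Letting
$L\to\infty$ along a subsequence, we obtain a solution on $\R$ with
$0\le v_1\le1$, $v_1'\ge0$, $v_2(z)=v_1(-z)$ and $H\ge0$. As $z\to+\infty$ it
has a limit $(\ell_1,\ell_2)$ with $\ell_1\ge\ell_2$, and $v_i'\to0$ since
$v_i''$ is bounded. Therefore $0\le H=-P(\ell_1,\ell_2)\le0$. This gives $H=0$
and $(\ell_1,\ell_2)=(1,0)$, hence \eqref{eqBdry}. Finally,
\[
-(v_1')''+(3v_1^2-1+\Lambda v_2^2)v_1'=-2\Lambda v_1v_2v_2'\ge0,
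\]
so $v_1'>0$ by the strong maximum principle. Consequently $v_2'<0$ and
$0<v_i<1$.
\end{proof}

\subsection{Consequences of the Hamiltonian identity}
From now on $(v_1,v_2)$ is this solution. We pass to the stretched variable
$x=z/\ep$ and set
\[
u(x)=\ep^{-1}v_1(\ep x),\qquad v(x)=\ep^{-1}v_2(\ep x),\qquad a=u(0)=v(0).
\]
Then \eqref{eqSys} reads
\begin{equation}\label{eqScaled}
u''=uv^2-\ep^2u(1-\ep^2u^2),\qquad v''=u^2v-\ep^2v(1-\ep^2v^2),
\end{equation}
and $H=0$ is the second equality in
\begin{equation}\label{eqF}
F:=\tfrac12(1-\ep^2u^2)^2-(u')^2
=(v')^2-u^2v^2+\ep^2v^2-\tfrac12\ep^4v^4.
\end{equation}
The slopes at the origin will be expressed through the function
\[
\beta(t)=\big(\tfrac14+\tfrac12t^4\big)^{\frac12}.
\]

\begin{lem}\label{lemApriori}
We have
\begin{equation}\label{eqData}
a^4<\tfrac12,\qquad u'(0)=-v'(0)=\beta(a)+\cO(\ep^2).
\end{equation}
Moreover, \eqref{eqGauss} holds, and
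\begin{equation}\label{eqRough}
0<v\le Ce^{-3x},\qquad 0<F\le Ce^{-5x},\qquad x\ge0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqScaled}, $F'=-2uu'v^2$. Since $F(+\infty)=0$,
\begin{equation}\label{eqFint}
F(x)=\int_x^\infty2uu'v^2\,dt>0.
\end{equation}
By symmetry, $u'(0)=-v'(0)>0$. At $x=0$, the sum of the two expressions in
\eqref{eqF} gives $2F(0)=\frac12-a^4$, so that $a^4<\frac12$. Their difference
gives $2u'(0)^2=\frac12+a^4-2\ep^2a^2+\ep^4a^4$. This proves \eqref{eqData}.

Next, let $d=v_1-v_2$, as a function of $z$. By \eqref{eqMonot} and $H=0$, we
have $d'=|v_1'|+|v_2'|\ge\sqrt P$. Since $1-d^2=(1-v_1^2-v_2^2)+2v_1v_2$,
\[
(1-d^2)^2\le2(1-v_1^2-v_2^2)^2+8v_1^2v_2^2\le4P\qquad\text{if }\Lambda\ge3.
\]
Thus $d'\ge\frac12(1-d^2)$ and $d(0)=0$, which gives
$v_1(z)\ge d(z)\ge\tanh(z/2)$ for $z\ge0$. With
$\mu(x)=\min\{x,\ep^{-1}\}$, we deduce that
\begin{equation}\label{eqLower}
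u(x)\ge\ep^{-1}\tanh(\ep x/2)\ge\tfrac13\mu(x),\qquad x\ge0.
\end{equation}
On the other hand, $F>0$ and \eqref{eqF} imply
$u^2v^2<(v')^2+\ep^2v^2\le(-v'+\ep v)^2$, that is, $(\ln v)'<\ep-u$.
We integrate this, using $a<1$, \eqref{eqLower} and
$\ep x\le1+\ep^2x\mu(x)$:
\[
\ln v(x)\le\ep x-\tfrac16x\mu(x)\le1-\tfrac17x\mu(x).
\]
This is \eqref{eqGauss}. It implies $v\le Ce^{-3x}$ once $\ep^{-1}\ge21$.
Finally, $F>0$ gives $0<u'<1$, hence $u\le1+x$, and \eqref{eqFint} yields
$F\le Ce^{-5x}$.
\end{proof}

\subsection{The blow-up profile $(V_1,V_2)$}
We need the corresponding facts for \eqref{eqBU}. Let $A=V_1(0)=V_2(0)$. Both
components are strictly convex. By \eqref{eqVas} and the symmetry, it follows
that $V_2'<0<V_1'<\psi_0$ on $\R$, and $(V_1',V_2')\to(\psi_0,0)$ at
$+\infty$. The first integral of \eqref{eqBU} is therefore
\begin{equation}\label{eqHamV}
(V_1')^2+(V_2')^2=\psi_0^2+V_1^2V_2^2.
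\end{equation}
At $x=0$, this identity and the inequality $V_1'(0)<\psi_0$ give
\begin{equation}\label{eqDataV}
V_1'(0)=-V_2'(0)=\beta(A),\qquad A^4<\tfrac12.
\end{equation}
For $x\ge0$ we then have
\begin{equation}\label{eqRoughV}
A\le V_1\le1+x,\qquad V_2\le Ce^{-3x},\qquad
\psi_0-V_1'=\int_x^\infty V_1V_2^2\,dt\le Ce^{-x}.
\end{equation}
By \eqref{eqHamV} we also have $V_1'-V_2'=|V_1'|+|V_2'|>\psi_0$, whence
\begin{equation}\label{eqKappa}
\kappa=\int_0^\infty(V_1'-V_2'-\psi_0)\,dx>0.
\end{equation}

\section{Comparison with the blow-up profile: Proof of Theorem
\ref{thmGlobal}}\label{secCompare}

Throughout this section, $x\ge0$.

\subsection{The change of unknown and its remainder}
We define
\[
w=\ep^{-1}\artanh(\ep u),\qquad\text{so that}\qquad
v_1(\ep x)=\tanh(\ep w(x)).
\]

\begin{lem}\label{lemW}
We have $0<w\le1+x$ and
\begin{equation}\label{eqDataW}
w(0)=a+\cO(\ep^2),\qquad w'(0)=\beta(a)+\cO(\ep^2),\qquad
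w'(+\infty)=\psi_0.
\end{equation}
Moreover,
\begin{equation}\label{eqW}
w''=v^2w+f,\qquad v''=w^2v+g,\qquad\text{with}\quad
|f|+|g|\le C\ep^2e^{-x}.
\end{equation}
\end{lem}

\begin{proof}
Since $1-\ep^2u^2=\sech^2(\ep w)$ and $u'=w'\sech^2(\ep w)$, the values at $0$
follow from \eqref{eqData}, and the definition of $F$ becomes
\[
\psi_0^2-(w')^2=F\cosh^4(\ep w).
\]
Hence $0<w'<\psi_0$, and $0<w\le1+x$ because $a<2^{-1/4}$. By \eqref{eqRough},
the same identity now gives $0<\psi_0^2-(w')^2\le Ce^{-4x}$. In particular,
$w'(+\infty)=\psi_0$.

Differentiating once more, we get
$u''=\big(w''-2\ep^2u(w')^2\big)\sech^2(\ep w)$. So \eqref{eqScaled} takes the
form \eqref{eqW} with
\[
f=\Big(\frac{\sinh(2\ep w)}{2\ep}-w\Big)v^2
-2\ep^2u\big(\psi_0^2-(w')^2\big),\qquad
g=\big(u^2-w^2-\ep^2+\ep^4v^2\big)v.
\]
For $t\ge0$ we have $0\le\sinh t-t\le t^3e^t$ and $0\le t-\tanh t\le t^3$. The
latter gives $0\le w-u\le\ep^2w^3$. Therefore
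\[
|f|\le C\ep^2\big((1+x)^3e^{2\ep x}e^{-6x}+(1+x)e^{-4x}\big),\qquad
|g|\le C\ep^2(1+x)^4e^{-3x},
\]
and the lemma follows.
\end{proof}

The functions in \eqref{eqForm} are $\varphi_1=w-V_1$ and $\varphi_2=v-V_2$.
We know that $\varphi_1'$, $\varphi_2$ and $\varphi_2'$ tend to $0$ at
$+\infty$. Subtracting \eqref{eqBU} from \eqref{eqW}, we find the exact
equations
\begin{align}
\varphi_1''&=v^2\varphi_1+V_1(v+V_2)\varphi_2+f,\label{eqPhi1}\\
\varphi_2''&=V_1^2\varphi_2+v(w+V_1)\varphi_1+g.\label{eqPhi2}
\end{align}

\subsection{The Cauchy data at the origin}
Let
\[
Y_1=\varphi_1,\qquad Y_2=\varphi_1',\qquad Y_3=\frac{\varphi_2}{V_2},\qquad
Y_4=V_2\varphi_2'-V_2'\varphi_2=V_2v'-V_2'v.
\]
By \eqref{eqPhi1}-\eqref{eqPhi2} and $V_2''=V_1^2V_2$,
\begin{equation}\label{eqY}
\begin{aligned}
Y_1'&=Y_2, &\qquad Y_2'&=v^2\,Y_1+V_1V_2(v+V_2)\,Y_3+f,\\
Y_3'&=V_2^{-2}\,Y_4, & Y_4'&=V_2v(w+V_1)\,Y_1+V_2g.
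\end{aligned}
\end{equation}
In other words, $Y'=M(x)Y+r$, where all the entries of $M$ are nonnegative and
$r=(0,f,0,V_2g)$ satisfies $\int_0^\infty|r|\,dx\le C\ep^2$. The next lemma is
the key step.

\begin{lem}\label{lemKey}
We have $|Y(0)|\le C\ep^2$.
\end{lem}

\begin{proof}
By \eqref{eqData}, \eqref{eqDataV} and \eqref{eqDataW},
\begin{equation}\label{eqY0}
\begin{aligned}
Y(0)&=\Big(a-A,\ \ \beta(a)-\beta(A),\ \ \frac{a-A}{A},\ \
a\beta(A)-A\beta(a)\Big)+\cO(\ep^2)\\
&=(a-A)\,(k_1,k_2,k_3,k_4)+\cO(\ep^2),
\end{aligned}
\end{equation}
where
\[
k_1=1,\qquad k_2=\frac{(a+A)(a^2+A^2)}{2(\beta(a)+\beta(A))},\qquad
k_3=\frac1A,\qquad
k_4=\frac{(a+A)(1-2a^2A^2)}{4(a\beta(A)+A\beta(a))}.
\]
As $a^4,A^4<\frac12$, the numbers $\beta(a),\beta(A)$ lie in $[\frac12,1]$,
and $1-2a^2A^2\ge1-\sqrt2A^2>0$. Since $A>0$ does not depend on $\Lambda$, we
get $c\le k_j\le C$ for all $j$.

Choose $\sigma=\pm1$ with $\sigma(a-A)=|a-A|$. Then there are constants
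$c_0,C_0>0$, independent of $\Lambda$, such that
\[
\sigma Y_j(0)-\int_0^\infty|r|\,dx\ \ge\ \eta:=c_0|a-A|-C_0\ep^2,
\qquad j=1,\dots,4.
\]
Suppose that $\eta>0$, and let $[0,x_*)$ be the largest interval on which all
the $\sigma Y_j$ are positive. On this interval $(\sigma Y_j)'\ge-|r|$,
because the entries of $M$ are nonnegative. Hence $\sigma Y_j\ge\eta$ there
for every $j$, and by continuity $x_*=\infty$. This is impossible, since
$Y_4=V_2v'-V_2'v\to0$ as $x\to+\infty$. So $\eta\le0$, which means
$|a-A|\le C\ep^2$, and we conclude by \eqref{eqY0}.
\end{proof}

\subsection{The estimates on the half-line}

\begin{proof}[Proof of Theorem \ref{thmGlobal}]
In view of Proposition \ref{proExist} and Lemma \ref{lemApriori}, only
\eqref{eqPhi} remains to be shown. Set
\[
N=\ep^2+\sup_{x\ge0}e^{-x}|\varphi_1(x)|,
\]
which is finite because $|\varphi_1|\le1+x$. By Lemma \ref{lemKey},
$|\varphi_1(0)|+|\varphi_2(0)|\le CN$.

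From \eqref{eqRough}, \eqref{eqRoughV} and Lemma \ref{lemW}, the coefficients
$v^2$, $V_1(v+V_2)$ and $v(w+V_1)$ are at most $Ce^{-2x}$. Hence
\eqref{eqPhi2} gives $|-\varphi_2''+V_1^2\varphi_2|\le CNe^{-x}$. Since
$V_1\ge A$ and $A<1$, the function $B=e^{-Ax/2}$ satisfies
$-B''+V_1^2B\ge\frac34A^2e^{-x}$. The maximum principle, applied to
$CNB\pm\varphi_2$ with $C$ large, yields
\begin{equation}\label{eqN2}
|\varphi_2|\le CNe^{-Ax/2}.
\end{equation}
Now \eqref{eqPhi1} gives $|\varphi_1''|\le CNe^{-x}$. Integrating first from
$+\infty$ and then from $0$, we obtain
\begin{equation}\label{eqN1}
|\varphi_1'|\le CNe^{-x},\qquad |\varphi_1|\le C_1N,
\end{equation}
with $C_1$ independent of $\Lambda$.

Fix $R>0$ such that $C_1e^{-R}\le\frac12$. For $x\ge R$ we then have
$e^{-x}|\varphi_1|\le\frac12N$. On $[0,R]$ the coefficients of \eqref{eqY} are
bounded independently of $\Lambda$, so Lemma \ref{lemKey} and Gronwall's
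inequality give $|\varphi_1|\le C\ep^2$ there. Altogether
$N\le C\ep^2+\frac12N$, and thus $N\le C\ep^2$.

Relations \eqref{eqN2} and \eqref{eqN1} now give the required bounds on
$\varphi_1$, $\varphi_1'$ and $\varphi_2$. By \eqref{eqPhi2} they imply
$|\varphi_2''|\le C\ep^2(1+x)^2e^{-Ax/2}$, and the bound on $\varphi_2'$
follows by integrating from $+\infty$.
\end{proof}

\section{The inner and outer estimates: Proof of Theorem \ref{thmMain}}
\label{secMain}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We take the solution of Theorem \ref{thmGlobal}. It satisfies \eqref{eqMonot},
and $\kappa>0$ by \eqref{eqKappa}. The reflection $z\mapsto-z$ exchanges the
indices $1$ and $2$ in $v_i$, $U_i$ and $V_i$, so it is enough to consider
$z=\ep x\ge0$. With $w=V_1+\varphi_1$ and $p=\ep w(x)\in(0,\ep+z]$, we have
\begin{equation}\label{eqp}
v_1(z)=\tanh p,\qquad v_1'(z)=w'(x)\sech^2p.
\end{equation}

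\emph{The inner estimates.} Since $\tanh p=p+\cO(p^3)$ and
$\sech^2p=1+\cO(p^2)$, relations \eqref{eqp} and \eqref{eqPhi} give
\[
v_1(z)=\ep V_1(x)+\cO(\ep^3+z^3),\qquad v_1'(z)=V_1'(x)+\cO(\ep^2+z^2).
\]
Directly from \eqref{eqForm}-\eqref{eqPhi}, we have
$v_2(z)=\ep V_2(x)+\cO(\ep^3)$ and $v_2'(z)=V_2'(x)+\cO(\ep^2)$. This proves
\eqref{eqIn} and \eqref{eqInD}.

\emph{The outer estimates.} Let $x\ge\ln\Lambda$, so that $e^{-x}\le\ep^4$.
With $q=\psi_0z+\kappa\ep$,
\[
U_1(z+\psi_0^{-1}\kappa\ep)=\tanh q,\qquad
U_1'(z+\psi_0^{-1}\kappa\ep)=\psi_0\sech^2q.
\]
By \eqref{eqVas}, \eqref{eqRoughV} and \eqref{eqPhi},
\[
|p-q|\le C\ep^3,\qquad |w'(x)-\psi_0|\le Ce^{-x}\le C\ep^4.
\]
As $\kappa>0$, every $t$ between $p$ and $q$ satisfies
$\psi_0z\le t\le C(z+\ep)$. For such $t$,
\[
\sech^2t\le4e^{-z},\qquad
|(\sech^2)'(t)|=2\tanh t\,\sech^2t\le C(z+\ep)e^{-z}.
\]
From \eqref{eqp} and the mean value theorem, we conclude that
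\begin{align*}
|v_1(z)-\tanh q|&\le C\ep^3e^{-z},\\
|v_1'(z)-\psi_0\sech^2q|&\le C\ep^4e^{-z}+C\ep^3(z+\ep)e^{-z}
\le C\ep^3(z+\ep)e^{-z}.
\end{align*}
These are \eqref{eqOut} and \eqref{eqOutD}, without the factor $\ln\Lambda$.

\emph{The decay estimates.} For large $\Lambda$ we have
$\ln\Lambda\le\ep^{-1}$. If $x\le\ln\Lambda$, then \eqref{eqGauss} reads
$v_2(z)\le C\ep e^{-x^2/7}$, which gives \eqref{eqDec1}. If $x\ge\ln\Lambda$,
it yields
\[
v_2(z)\le Ce^{-\frac17x\ln\Lambda}
\le Ce^{-\frac1{14}(\ln\Lambda)^2}\,
e^{-\frac1{14}(\ln\Lambda)\Lambda^{1/4}z}.
\]
Given $m>0$, we have $Ce^{-\frac1{14}(\ln\Lambda)^2}\le\Lambda^{-m}$ for large
$\Lambda$, and \eqref{eqDec2} follows.
\end{proof}

\begin{rem}\label{remV}
From Proposition \ref{proV} we have used only the existence of a positive
symmetric solution of \eqref{eqBU} with the behaviour \eqref{eqVas}. Even this
follows from the proof of Lemma \ref{lemApriori}, which does not involve
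$(V_1,V_2)$. Indeed, along a sequence $\ep\to0$, the pair $(u,v)$ converges in
$C^2_{loc}(\R)$ to a nonnegative symmetric solution of \eqref{eqBU} with
$x/2\le V_1\le1+x$, $V_1'\ge0$ and $V_2\le Ce^{-x^2/7}$ for $x\ge0$. Each
component is a nontrivial nonnegative solution of a linear second order
equation, hence positive. By dominated convergence, \eqref{eqFint} becomes
$\psi_0^2-(V_1')^2=\int_x^\infty2V_1V_1'V_2^2\,dt$, which gives \eqref{eqVas}.
\end{rem}

\end{document}
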